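# Sharp rates for volatility functionals under rough volatility and arbitrary jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating $\int_0^1 g(c_t)\,dt$ from $n$ observations of an Itô semimartingale, for every regularity $H$ of the spot covariance $c$ and every jump activity $r<2$. For nonlinear $g$, the rate $\sqrt n$ is attainable if and only if $H\ge1/2$ and $r\le1$. For a continuous process with $H<1/2$ the optimal error is $n^{-2H/(2H+1)}$. The obstruction is feedback from squared returns to volatility. Under a condition that excludes this feedback but allows leverage, the threshold drops to $H=1/4$, and we prove a central limit theorem with the efficient variance above it. We also find the exact asymptotic minimax risk for integrated volatility over the class of Jacod and Reiß.

## 1. Introduction

Let $X$ be a $d$-dimensional Itô semimartingale on $[0,1]$. Write $b_t$, $c_t$, $F_t$ for its drift, spot covariance and spot Lévy measure, with truncation function $x1_{|x|\le1}$. We observe $X$ at the times $t_i=i/n$ and want to estimate
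$$I=\int_0^1 g(c_t)\,dt .$$
Examples are integrated variance, quarticity, betas and correlations. Such integrals are the limits of the normalized sums of functions of increments studied by Diop [9] and in [1, 14].

### 1.1 Known results

Diop's central limit theorems for these sums assume that the volatility is an Itô semimartingale and that the jumps have activity at most $1$. He notes that no such theorem is known for more active jumps.

**Volatility.** Jacod and Rosenbaum [16] estimate $I$ at rate $\sqrt n$ when $c$ is an Itô semimartingale and the jump activity is below $1$; see also [20]. Their variance is efficient in the sense of [8]. Li and Liu [19] also allow long-memory volatility.

Empirical work suggests that volatility is rough, with regularity $H<1/2$ [12]. Minimax rates are known for estimating $H$ itself [7], but to my knowledge not for $I$. The classical theory of integral functionals [3, 4] suggests that rate $\sqrt n$ should survive down to $H=1/4$.

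**Jumps.** For $d=1$, Jacod and Reiß [15] considered $C_1=\int_0^1c_t\,dt$ over the class
$$\mathcal S^r_A=\Big\{X:\ |b_t|+c_t+\int(|x|^r\wedge1)F_t(dx)\le A\ \text{ for all }t\Big\}.$$
For $r>1$ they proved the lower bound $(n\log n)^{-(1-r/2)}$ and attained it for Lévy processes. On the whole class they proved the upper bound $n^{-(1-r/2)+\epsilon}$ for every $\epsilon>0$. Y. Liu [21, Corollary 3.9] recently raised the lower bound to $n^{-(1-r/2)}$, leaving the minimax rate undetermined. Faster rates are possible for stable-like jumps [18].

### 1.2 New results

Fix $A>0$, $q\in[2,\infty)$, and a compact convex set $\mathcal K$ of positive semidefinite matrices with nonempty interior among symmetric matrices. Write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm. For $r\in[0,2)$ and $H\in(0,1]$, let $\mathcal S(r,H)$ consist of all Itô semimartingales, on arbitrary filtered spaces, with
$$c_t\in\mathcal K,\qquad |b_t|+\int(|x|^r\wedge1)F_t(dx)\le A,\qquad \|c_t-c_s\|_q\le A|t-s|^H .$$
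After localization, Itô semimartingale volatility corresponds to $q=2$ and $H=1/2$. Put
$$\rho_n=n^{-1/2}+n^{-\frac{2H}{2H+1}}+j_n,\qquad 
j_n=\begin{cases}n^{-(1-r/2)},&H\ge1-r/2,\\[2pt] (\log n/n)^{1-r/2},&H<1-r/2.\end{cases}$$

**Theorem 1.** *Let $g$ be $C^2$ near $\mathcal K$ and not affine on $\mathcal K$.*

*(a) There are estimators $T_n$ with $\sup_{\mathcal S(r,H)}\mathbb E|T_n-I|\le C\rho_n$.*

*(b) There is $\kappa>0$ such that, for large $n$, every estimator satisfies $\sup_{\mathcal S(r,H)}\mathbb P(|T_n-I|\ge\kappa\rho_n)\ge1/4$.*

*(c) Let $(T_n)$ be any estimators and let $w_n\rho_n\to\infty$. Then there is a single $X\in\mathcal S(r,H)$, not depending on $n$, for which $w_n(T_n-I)$ is not tight. If $r<1$, it can be chosen to be a continuous martingale.*

*If $g$ is affine and nonconstant, the same holds with the middle term of $\rho_n$ deleted.*

Thus, on these two scales, the classical hypotheses $H\ge1/2$ and $r\le1$ cannot be weakened, whatever statistic is used.

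The reason is as follows. A hidden volatility can be replaced by its own filter, a GARCH-like function of past squared returns. After a small correction inside each sampling interval, the observations have exactly the same law. The regularity $H$ is preserved, while $I$ changes by the order of the mean squared filtering error.

The next theorem shows what happens when this feedback is excluded. For $H\le1/2$, let $\mathcal V(r,H)$ consist of those $X\in\mathcal S(r,H)$ whose continuous martingale part is $\int\sigma\,dW$, where $W$ is a Brownian motion of any finite dimension, $c=\sigma\sigma^\top$, $\|\sigma_t-\sigma_s\|_2\le A|t-s|^H$, and
$$\mathbb E\,\big|\operatorname{Cov}(c_t,\Psi\mid\mathcal F_s)\big|\le A(t-s)^{2H}.\tag{L}$$
Here $s<t$, and $\Psi$ is any variable $\psi(\omega,(W_u-W_s)_{s\le u\le t})$ with $\mathbb E[\Psi^2\mid\mathcal F_s]\le1$, where $\psi$ is $\mathcal F_s\otimes$Borel measurable and *even* in the path.

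Condition (L) holds, for suitable $A$, in the usual localized rough volatility models with arbitrary leverage. Indeed, let $\sigma=S(V)$ with $S\in C_b^2$ and
$$V_t=V_t^0+\int_0^t(t-u)^{H-1/2}(\mu_u\,du+\eta_u\,dW_u).$$
Assume that $V^0$ is $\mathcal F_0$-measurable, that $\mu,\eta$ are bounded, and that $V,\eta$ are $H$-Hölder in $L^4$. Freeze $\eta$ at time $s$ and apply Taylor's formula. Up to $O_{L^2}((t-s)^{2H})$, $c_t$ is then an $\mathcal F_s$-measurable term plus a term linear in $W-W_s$. The linear term is odd, so it is conditionally uncorrelated with $\Psi$.

**Theorem 2.** *Let $q\ge3$ and $H\le1/2$, and let $g$ be $C^3$ near $\mathcal K$ and not affine on $\mathcal K$.*

*(i) Statements (a)–(c) hold on $\mathcal V(r,H)$ with $\rho_n$ replaced by*
$$\rho_n'=n^{-1/2}+n^{-2H}+n^{-(1-r/2)}.$$

*(ii) There is an estimator $\widetilde T_n$, depending on neither $H$ nor $r$, such that for all $H>1/4$, $r<1$ and $X\in\mathcal V(r,H)$,*
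$$\sqrt n\,(\widetilde T_n-I)\longrightarrow\Big(2\int_0^1\operatorname{tr}\big[(\nabla g(c_t)\,c_t)^2\big]dt\Big)^{1/2}\mathcal Z\quad\text{stably in law},$$
*where $\mathcal Z$ is an independent standard normal variable.*

This is the variance of [16]. Theorem 1(a) provides a consistent estimator of it.

**Theorem 3.** *For $1\le r<2$ and $A>0$,*
$$\inf_{T_n}\sup_{\mathcal S_A^r}\mathbb E|T_n-C_1|\ \sim\ \frac A2\left(\frac{(2-r)A\log n}{n}\right)^{1-r/2}.$$
*This order is also the minimax rate in probability. In particular, $\sqrt n$ is not a uniform rate for $r=1$.*

All results concern regular sampling without noise. The least favourable processes use the sampling grid, and narrower model classes may allow faster rates.

## 2. Estimates on one sampling interval

Throughout, $n$ is large, and constants $C$ do not depend on $n$, $i$ or $X$. Put $\varepsilon_n=n^{r/2-1}$ and $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_{t_{i-1}}]$, with $\mathbb P_i$ the corresponding probability.

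Call $[t_{i-1},t_i]$ the $i$th *cell*. On it, for $s\in[0,1]$, set
$$U_s=\sqrt n\,(X_{t_{i-1}+s/n}-X_{t_{i-1}}),\qquad Y_i=U_1,\qquad c_{(s)}=c_{t_{i-1}+s/n},$$
and use the subscript $(s)$ in the same way for other processes. Write $U=U^c+U^d$, where $U^c$ is the continuous martingale part.

For $f\in C_b^2$, the process $f(U_s)$ has drift $\frac12\operatorname{tr}(c_{(s)}\nabla^2f(U_s))+\mathcal J_sf(U_s)$, where
$$\mathcal J_sf(u)=\frac{b_{(s)}\cdot\nabla f(u)}{\sqrt n}+\frac1n\int\big[f(u+\sqrt nx)-f(u)-\sqrt n\,x\cdot\nabla f(u)1_{|x|\le1}\big]F_{(s)}(dx).$$
Let $b'=b$ if $r\ge1$, and $b'=b-\int_{|x|\le1}xF(dx)$ if $r<1$. Then $|b'|\le A$.

Suppose $1\le K\le\sqrt n$ and $|\nabla^jf|\le CK^{2-j}$ for $j=0,1,2$. Then
$$\mathcal J_sf(u)=n^{-1/2}\,b'_{(s)}\cdot\nabla f(u)+O(K^{2-r}\varepsilon_n).\tag{1}$$
For $r\ge1$ this follows from
$$|f(u+y)-f(u)-y\cdot\nabla f(u)|\le C(|y|^2\wedge K|y|)\le CK^{2-r}|y|^r.$$
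For $r<1$ use $|f(u+y)-f(u)|\le C(K|y|\wedge K^2)\le CK^{2-r}|y|^r$. Jumps with $|x|>1$ contribute $O(K^2/n)$, which is within the error in (1).

Apply Itô's formula and (1) to $U^d$, with $K=1$ and $f(u)=|u|^2/(1+|u|^2)$. Since $n^{-1/2}|\nabla f|\le n^{-1}+f$, Gronwall's lemma gives
$$\mathbb E_i\big[|U_s^d|^2\wedge1\big]\le C\varepsilon_n.\tag{2}$$

We use two statistics $Z_i=f(Y_i)$. Each estimates $\theta_t=\Phi(c_t)$ for a suitable map $\Phi$. Put
$$\bar\theta_i=n\int_{t_{i-1}}^{t_i}\theta_t\,dt,\qquad \xi_i=Z_i-\bar\theta_i,\qquad\beta_i=\mathbb E_i\xi_i .$$

**(T) Truncated squares** (after Mancini [22]). Take $\Phi(c)=c$ and $f(y)=yy^\top\chi(y/K)$. Here $\chi$ is smooth, compactly supported, $[0,1]$-valued and equal to $1$ on the unit ball.

Take $K=C_0\sqrt{\log n}$, with $C_0$ so large that the exponential martingale inequality gives $\mathbb P_i(|U^c_s|>K-1)\le Cn^{-2}$. By (2), $\mathbb P_i(|U_s|>K)\le C\varepsilon_n$, and every conditional moment of $|U_s|\wedge K$ is bounded. Since $f(y)=yy^\top$ for $|y|\le K$ and $|\nabla f(y)|\le C(|y|\wedge K)$, (1) yields
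$$\beta_i=n^{-1/2}\int_0^1\mathbb E_i\big[b'_{(s)}\cdot\nabla f(U_s)\big]ds+O(K^{2-r}\varepsilon_n)=O(n^{-1/2}+K^{2-r}\varepsilon_n).\tag{3}$$

**(C) Cosines** (as in [18]). Let $u$ range over the vectors $e_j+e_l$ with $j\le l$. Take $f_u(y)=\cos(u\cdot y)$, $\Phi_u(c)=e^{-u^\top cu/2}$ and $K=1$. The map $\Phi$ is a diffeomorphism from the symmetric matrices onto an open orthant.

Itô's formula for $h_s(y)=\Phi_u(c_{(0)})^{1-s}\cos(u\cdot y)$ gives
$$\mathbb E_iZ_i^u=\Phi_u(c_{(0)})-\frac12\int_0^1\mathbb E_i\big[u^\top(c_{(s)}-c_{(0)})u\;h_s(U_s)\big]ds+O(n^{-1/2}+\varepsilon_n).\tag{4}$$
Hence
$$\|\beta_i\|_q\le C(n^{-H}+n^{-1/2}+\varepsilon_n).\tag{5}$$

In both cases $|Z_i|\le B_n:=CK^2$, and every conditional moment of $Z_i$ is bounded. Fix a compactly supported function $G$, as smooth as $g$, with $G\circ\Phi=g$ on $\mathcal K$.

## 3. Proof of Theorem 1(a)

Let $\beta=\max_i\|\beta_i\|_2$. For either statistic we construct $T_n$ with
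$$\mathbb E|T_n-I|\le C\big(n^{-1/2}+n^{-2H/(2H+1)}+\beta\big).\tag{6}$$
In proving (6) we may assume $H\le1/2$.

Put $M_i=\mathbb E_iZ_i$, so that $\|M_i-\theta_t\|_2\le\beta+Cn^{-H}$ on cell $i$. Let $P_i^k$ be the average of $Z_{i-k},\dots,Z_{i-1}$, with $P_i^k=0$ for $i\le k$. By orthogonality of the variables $Z_j-M_j$,
$$\frac1n\sum_i\mathbb E|P_i^k-M_i|^2\le C\big(k^{-1}+(k/n)^{2H}+\beta^2\big).\tag{7}$$

We aggregate over $k$ by exponential weights [6, Section 3.3]. Let $P_i$ be the average of $P_i^1,\dots,P_i^n$ with weights proportional to
$$\exp\Big(-\frac1{8B_n^2}\sum_{j<i}|Z_j-P_j^k|^2\Big).$$
For $|z|\le B_n$, the function $x\mapsto\exp(-|z-x|^2/8B_n^2)$ is concave on $|x|\le B_n$. Jensen's inequality and telescoping of the total weight give
$$\sum_i|Z_i-P_i|^2\le\min_k\sum_i|Z_i-P_i^k|^2+8B_n^2\log n .$$
For every bounded $\mathcal F_{t_{i-1}}$-measurable $P$ we have $\mathbb E|Z_i-P|^2=\mathbb E|Z_i-M_i|^2+\mathbb E|M_i-P|^2$. Using (7) with $k=\lceil n^{2H/(2H+1)}\rceil$, we obtain
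$$\sum_i\int_{t_{i-1}}^{t_i}\mathbb E|\theta_t-P_i|^2dt\le C\big(n^{-2H/(2H+1)}+\beta^2\big).$$

Define
$$T_n=\frac1n\sum_i\big[G(P_i)+G'(P_i)(Z_i-P_i)\big].$$
Taylor's formula gives
$$T_n-I=\frac1n\sum_iG'(P_i)(\xi_i-\beta_i)+\frac1n\sum_iG'(P_i)\beta_i+O\Big(\sum_i\int_{t_{i-1}}^{t_i}|\theta_t-P_i|^2dt\Big).$$
The first sum has martingale difference terms, so its $L^2$ norm is $O(n^{-1/2})$. This proves (6).

If $H<1-r/2$, use (T) and (3). Otherwise use (C) and (5), noting that $n^{-H}\le\varepsilon_n$.

For affine $g$ and $H<1-r/2$, use $g(n^{-1}\sum_iZ_i)$ with (T). If $H\ge1-r/2$, then $n^{-2H/(2H+1)}\le n^{-(H\wedge1/2)}\le n^{-1/2}+\varepsilon_n$, so (6) suffices. ∎

**Remark.** The upper bound extends to integrands $g(t,X_t,c_t)$, as in [9]. Assume that $g$ and its first two $c$-derivatives are bounded, and that $g$ is uniformly Lipschitz in $x$ and $\frac12$-Hölder in $t$. Use $G(t_{i-1},X_{t_{i-1}},\cdot)$ on cell $i$. The extra error is $O(n^{-1/2})$.

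## 4. Proof of Theorem 1(b) and (c)

### 4.1 Reduction to pairs of models

Choose an interior point $c^*$ of $\mathcal K$ with $g'(c^*)\ne0$. If $g$ is not affine, require also $g''(c^*)\neq0$. This is possible because $g'$ cannot vanish identically on the open set where $g''\ne0$. The matrix $c^*$ is positive definite.

**Proposition 4.** *For every $L>0$ there is $\kappa>0$ such that, for all large $n$, there are martingales $X^0,X^1$ starting at $0$, continuous if $r<1$, with these properties.*

1. *Both satisfy $c_t\in\mathcal K$, $c_0=c_1=c^*$, $\|c_t-c_s\|_q\le L|t-s|^H$ and $\int|x|^rF_t(dx)\le L$.*
2. *The laws of their observations are within $1/4$ in total variation.*
3. *$|\mathbb EI(X^0)-\mathbb EI(X^1)|\ge4\kappa\rho_n$, and $\operatorname{Var}I(X^j)\le\kappa^2\rho_n^2/8$ for $j=0,1$.*

**Deduction of (b).** A martingale has $b=-\int_{|x|>1}xF(dx)$, so both processes lie in $\mathcal S(r,H)$ when $L\le A/2$. The two events $\{|T_n-\mathbb EI(X^j)|<2\kappa\rho_n\}$ are disjoint. Property 2 and Chebyshev's inequality therefore give
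$$\sum_{j=0,1}\mathbb P_{X^j}\big(|T_n-I|\ge\kappa\rho_n\big)\ge1-\tfrac14-\tfrac28=\tfrac12 .\tag{8}$$

**Deduction of (c).** For $j\ge1$, take a pair with $L=2^{-j-1}A$, constant $\kappa_j$, and sample size $N_j$. Put $n_j=2^jN_j$. Since $\rho_n$ is eventually decreasing, we can choose $N_j$ so large that $w_{n_j}2^{-j}\kappa_j\rho_{N_j}\ge j$.

Let $\mathbf e\in\{0,1\}^{\mathbb N}$. On $J_j=[2^{-j},2^{1-j}]$, run member $\mathbf e_j$ of the $j$th pair, with time scaled by $2^{-j}$ and space by $2^{-j/2}$. Take these pieces independent. Their $L^1$ norms are $O(2^{-j/2})$, so they concatenate to a martingale $X^{\mathbf e}$.

Scaling multiplies the Hölder and jump bounds by at most $2^j$. Also $c=c^*$ at the ends of every $J_j$. Hence $X^{\mathbf e}\in\mathcal S(r,H)$.

Let $\pi_j(\mathbf e)$ be the probability under $X^{\mathbf e}$ that $w_{n_j}|T_{n_j}-I|\ge j$. Given all the other pieces, $2^j\big(T_{n_j}-\int_{[0,1]\setminus J_j}g(c_t)dt\big)$ is an estimator for the $j$th pair. By (8), the mean of $\pi_j$ under fair coin tossing is at least $1/4$. The reverse Fatou lemma gives an $\mathbf e$ with $\limsup_j\pi_j(\mathbf e)\ge1/4$. This proves (c).

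It remains to prove Proposition 4, and it suffices to treat the dominant term of $\rho_n$. The middle term matters only if $H<1/2$, and $j_n$ only if $r\ge1$.

### 4.2 Forward equations

Write $\phi_V$ for the centred Gaussian density with covariance $V$. Let $(p_s)_{0\le s\le1}$ be weakly continuous probability laws with $p_0=\delta_0$. We use two standard facts.

**(F1)** Let $a(s,x)$ be bounded, uniformly elliptic and $C^1$. If $\partial_sp=\frac12\sum_{j,l}\partial_j\partial_l(a^{jl}p)$ weakly, then the solution of $dU=a(s,U)^{1/2}dW$, $U_0=0$, has marginals $p_s$.

Indeed, by [10, Theorem 2.6] some solution of the martingale problem has these marginals, and the equation has pathwise uniqueness.

**(F2)** Let $U$ be a standard real Brownian motion that in addition jumps from $x$ to $dy$ at rate $\nu(s,x,dy)$, with bounded total rate. Put $\mathcal N_sp(dy)=\int p(dx)\nu(s,x,dy)-\nu(s,y,\mathbb R)p(dy)$. If
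$$p_s=\phi_s+\int_0^s\phi_{s-u}*\mathcal N_up_u\,du,$$
then $U$ has marginals $p_s$.

Indeed, the marginals of $U$ solve this equation, and Gronwall's lemma in total variation gives uniqueness.

Fix a smooth probability density $\gamma$ with compact support in $(1/2,1)$. Below, $\tau\in(0,1]$ is a small parameter, and the constants $C$ do not depend on it.

### 4.3 Hidden volatility against feedback: the term $n^{-2H/(2H+1)}$

Let $H<1/2$. Choose a symmetric matrix $D$ with $g_2:=g''(c^*)[D,D]\ne0$. Put
$$k=\lceil n^{2H/(2H+1)}\rceil,\qquad\delta=\tau k^{-1/2}\le\tau(k/n)^H .$$
Both models are continuous martingales made of $\lfloor n/k\rfloor$ independent, identically distributed blocks of $k$ cells. On the remaining cells, $c=c^*$.

Within a block, measure time $u\in[0,k]$ in cells. Put $\psi(u)=\sin(\pi u/k)$ and $\psi_i=\int_{i-1}^i\psi$.

**The hidden model $X^0$.** Draw a fair sign $\epsilon$, independent of the driving Brownian motion, and set $c=c^*+\delta\epsilon\psi(u)D$. Let $m_i=\mathbb E[\epsilon\mid Y_1,\dots,Y_i]$, with $m_0=m_{-1}=0$. Given the earlier increments, $Y_i$ has density
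$$\sum_\pm\frac{1\pm m_{i-1}}2\;\phi_{c^*\pm\delta\psi_iD}.\tag{9}$$

**The feedback model $X^1$.** We apply Markovian projection [13] to a Gaussian mixture, as in [5], one cell at a time. Compute the same functions $m_i$ from the increments of $X^1$. Let $\tilde m$ be piecewise linear with $\tilde m(i)=m_{i-1}$, and put $w=\psi\tilde m$.

The restriction $w_i(s)=w(i-1+s)$, $s\in[0,1]$, is known at the start of cell $i$. With $\bar w_i=\int_0^1w_i$, define
$$v_\pm(s)=c^*+\delta\big[w_i(s)+\gamma(s)(\pm\psi_i-\bar w_i)\big]D,\qquad V_\pm(s)=\int_0^sv_\pm,$$
$$p_s=\sum_\pm\frac{1\pm m_{i-1}}2\,\phi_{V_\pm(s)},\qquad
\mu(s,x)=\tanh\Big(\operatorname{artanh}m_{i-1}+\frac12\log\frac{\phi_{V_+(s)}(x)}{\phi_{V_-(s)}(x)}\Big).$$
For $s\le1/2$ we have $V_+=V_-$ and $\mu=m_{i-1}$. On cell $i$, let $U$ solve $dU=a(s,U)^{1/2}dW$ with
$$a(s,x)=c^*+\delta\big[w_i(s)+\gamma(s)(\psi_i\mu(s,x)-\bar w_i)\big]D .$$
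This coefficient is smooth and within $C\delta$ of $c^*$. It satisfies
$$a\,p_s=\sum_\pm\frac{1\pm m_{i-1}}2\,v_\pm\,\phi_{V_\pm(s)},$$
so $p_s$ solves the forward equation for $a$. Since $V_\pm(1)=c^*\pm\delta\psi_iD$, (F1) shows that $Y_i$ has conditional density (9). By induction, **the observations have the same law in the two models.** Bayes' formula also gives $m_i=\mu(1,Y_i)$.

**Regularity.** In the feedback model $c=c^*+\delta(w+R)D$, where on cell $i$
$$R=\gamma(s)\big(\psi_i\mu(s,U_s)-\bar w_i\big).$$
On $[1/2,1]$ the matrices $V_\pm$ are uniformly positive definite, are bounded in $C^1$, and differ by $O(\delta)$ in $C^1$. So the logarithm in $\mu$ has the form $\alpha(s)+x^\top B(s)x$, with $\alpha$ and $B$ of size $O(\delta)$ in $C^1$. Since $\tanh$ is $1$-Lipschitz,
$$|\mu(s,x)-m_{i-1}|\le C\delta(1+|x|^2),$$
$$|\mu(s,x)-\mu(s',x')|\le C\delta(1+|x|^2+|x'|^2)(|s-s'|+|x-x'|).$$
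In particular $\|m_i-m_{i-1}\|_q\le C\delta$.

We also have $|\psi_im_{i-1}-\bar w_i|\le|m_{i-1}-m_{i-2}|$, and $U_s-U_{s'}=O(|s-s'|^{1/2})$ in every $L^p$, $p<\infty$. Therefore
$$\|R_u\|_q\le C\delta,\qquad\|R_u-R_{u'}\|_q\le C\delta|u-u'|^{1/2}.$$
This holds first within a cell, and then everywhere because $R$ vanishes at the ends of cells.

The sequence $(m_i)$ has the same law in both models, so it is a martingale. Burkholder's inequality gives $\|\tilde m(u)-\tilde m(u')\|_q\le C\delta|u-u'|^{1/2}$. In particular $\|w(u)\|_q\le C\tau$.

Finally, $|\tilde m|\le1$ and $\psi$ is $\pi/k$-Lipschitz. Thus in both models, within a block,
$$\|c_u-c_{u'}\|_q\le C\delta\Big(\frac{|u-u'|}k\Big)^{1/2}\le C\delta\Big(\frac{|u-u'|}k\Big)^{H}\le C\tau\Big(\frac{|u-u'|}n\Big)^H .$$
Since $c=c^*$ at the ends of blocks, property 1 follows for small $\tau$.

**Separation.** In either model write $c_t=c^*+\delta z_tD$, where $|z_t|\le C$. Then, uniformly,
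$$I=g(c^*)+\delta\,g'(c^*)[D]\int_0^1z_t\,dt+\tfrac12\delta^2g_2\int_0^1z_t^2\,dt+o(\delta^2).$$
The linear term has the same mean in both models, because $\mathbb E\int_0^1c_t\,dt=\mathbb E[X_1X_1^\top]$.

In the hidden model $\int z^2\to1/2$. In the feedback model $\mathbb E\int z^2\le C\tau^2$. For small $\tau$ the means of $I$ therefore differ by at least $|g_2|\delta^2/8$, which has order $n^{-2H/(2H+1)}$.

By independence of the blocks, $\operatorname{Var}I\le C\delta^2k/n\le C/n$. This is $o(\delta^4)$ because $H<1/2$. Property 3 follows.

### 4.4 The remaining terms

Choose $v\in\mathbb R^d$ with $g_1:=g'(c^*)[vv^\top]\ne0$ and $c^*-vv^\top$ positive definite. Given a real martingale $x$ with spot variance $a$, put $X=vx+(c^*-vv^\top)^{1/2}W'$, with $W'$ an independent Brownian motion. Then $c=c^*+(a-1)vv^\top$.

In each construction below $a\ge1$ and $\sup(a-1)\to0$, so
$$I=g(c^*)+(g_1+o(1))\int_0^1(a_t-1)\,dt.\tag{10}$$
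It therefore suffices to construct real martingales.

**The term $n^{-1/2}$.** Compare $a=1$ with $a_t=1+\tau n^{-1/2}\sin\pi t$, both without jumps. The Kullback–Leibler divergence of the observations is at most $C\tau^2$. Pinsker's inequality and (10) give the result.

**The term $\varepsilon_n$, for $r\ge1$.** That price-dependent jumps can reproduce extra Gaussian variance of this order is due to Liu [21]. We include a construction for completeness.

Let $X^1$ be continuous with $a_t=1+\tau\varepsilon_n\sin\pi t$. Its rescaled increments are independent $N(0,1+\lambda_i)$ variables, with $0\le\lambda_i\le\tau\varepsilon_n$. Put $V(s)=s+\lambda_i\int_0^s\gamma$ and $p_s=\phi_{V(s)}$. Then
$$\partial_sp=\tfrac12p''+\tfrac12\lambda_i\gamma\, p'',\qquad p''=V^{-2}(x^2-V)\,p .$$
Let $\ell_s$ be the probability density proportional to $(p_s'')^+$. Put $\bar y_s=\int|y|\ell_s(y)dy$, which exceeds $\sqrt{V(s)}$.

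In $X^0$ take $a=1$. On cell $i$, let $U$ jump from $x$ at rate $\frac12\lambda_i\gamma V^{-2}(V-x^2)^+$, and let it land with density
$$\ell_s(y)\big(1+x\operatorname{sgn}(y)/\bar y_s\big).$$
This density has mean $x$, so $U$ is a martingale.

Under $p_s$ the outflow is $\frac12\lambda_i\gamma(p'')^-$. By symmetry and $\int p''=0$, the inflow is $\frac12\lambda_i\gamma(p'')^+$. So (F2) shows that the two observation laws agree. In the original scale, $\int|x|^rF_t(dx)\le Cn^{1-r/2}\lambda_i\le C\tau$. Both values of $I$ are deterministic, and by (10) they differ by order $\varepsilon_n$.

**The term $(\log n/n)^{1-r/2}$, for $r\ge1$ and $H<1-r/2$.** Put
$$\eta=(1-r/2-H)/5,\qquad K=\sqrt{\eta\log n},\qquad\lambda=\tau K^{-r}\varepsilon_n .$$
Let $\zeta$ be a smooth probability density supported in $[-1,1]$, and let $Q=(K-|\cdot|)^+*\zeta$. Then $0\le Q\le K$, $|Q'|\le1$, $\int Q=K^2$, and
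$$\tfrac12Q''=\tfrac12\zeta(\cdot-K)+\tfrac12\zeta(\cdot+K)-\zeta .$$
Define
$$p_s=\phi_s+\frac\lambda2\int_0^s\gamma(u)\,\phi_{s-u}*Q''\,du .$$
This function has integral $1$. Since $\gamma(u)\zeta\le C\phi_u$, we have $p_s\ge(1-C\lambda)\phi_s\ge\phi_s/2$.

On each cell, independently, use the following dynamics.

- In $X^0$, take $a=1$ and add jumps $\pm K$, with fair signs, at rate $\lambda\gamma(s)\zeta(x)/p_s(x)\le C\lambda$.
- In $X^1$, there are no jumps and $a(s,x)=1+\lambda\gamma(s)Q(x)/p_s(x)$.

By (F2) and (F1), both have marginals $p_s$, so the observation laws agree. In $X^0$ we have $\int|x|^rF_t(dx)\le C\lambda K^r/\varepsilon_n=C\tau$.

On the support of $\gamma Q$, the first derivatives of $p$ are bounded and $1/p\le Ce^{(K+1)^2}\le Cn^{2\eta}$. Hence
$$\|a-1\|_{C^1}\le C\lambda Kn^{4\eta}=o(n^{-H}).$$
Within a cell, it follows that $\|a(s,U_s)-a(s',U_{s'})\|_q\le o(n^{-H})|s-s'|^{1/2}$. Since $a=1$ at the ends of cells and $H<1/2$, property 1 holds.

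Finally, in $X^1$,
$$\mathbb E\int_0^1(a_t-1)\,dt=\lambda\int Q=\tau K^{2-r}\varepsilon_n,$$
which has order $j_n$. Independence of the cells gives $\operatorname{Var}I=o(1/n)$. By (10), property 3 holds. This proves Proposition 4 and Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 Lower bounds

The first two pairs in §4.4 have deterministic volatility. For the term $n^{-2H}$, compare the continuous martingales with
$$c_t=c^*\qquad\text{and}\qquad c_t=c^*+\tau n^{-H}\sin(2\pi nt)D.$$
Their observations have the same law, their Hölder constants are at most $C\tau$, and their values of $I$ differ by $(g_2/4+o(1))\tau^2n^{-2H}$.

Deterministic volatility satisfies (L), and $c\mapsto c^{1/2}$ is Lipschitz near $c^*$. So §4.1, with $A$ replaced by a sufficiently small constant, proves (b) and (c) within $\mathcal V(r,H)$.

### 5.2 The estimator

We use a second-order Taylor correction, in the spirit of [3, 4]. Split $\{1,\dots,n\}$ into consecutive blocks $B$ with $\ell\le|B|<2\ell$. Let $P_B$ be the average of the $k$ variables $Z_i$ preceding $B$. For the *initial* blocks, which have fewer than $k$ predecessors, put $P_B=0$. Define
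$$\widetilde T_n=\frac1n\sum_B\bigg\{\sum_{i\in B}\big[G(P_B)+G'(P_B)(Z_i-P_B)\big]+\frac1{|B|-1}\sum_{\substack{i,j\in B\\ i<j}}G''(P_B)[Z_i-P_B,Z_j-P_B]\bigg\}.$$

- For (i), use (C), $\ell=2$ and $k=\lceil n^{1/3}\rceil$.
- For (ii), use (T), $\ell=\lceil\log n\rceil$ and $k=\lceil n^{1/3}\log n\rceil$.

Call a quantity *negligible* if its $L^1$ norm is $O(\rho_n')$ uniformly over the class in case (i), or $o(n^{-1/2})$ for the given $X$ in case (ii).

**Step 1: Gaussian approximation.** On cell $i$ put $N_s=\sqrt n\,\sigma_{(0)}(W_{(s)}-W_{(0)})$. By (2) and the Itô isometry,
$$\big\||U_s-N_s|\wedge1\big\|_2\le C(n^{-H}+\varepsilon_n^{1/2}).\tag{11}$$
Let $f^0=f$ in case (i), and $f^0(y)=yy^\top$ in case (ii). Put $\zeta_i=f^0(N_1)-\theta_{t_{i-1}}$. This variable is even in the Brownian increments, has $\mathbb E_i\zeta_i=0$, and has bounded conditional moments. By (11) and the choice of $C_0$,
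$$\|\xi_i-\zeta_i\|_2\le CK^2(n^{-H}+\varepsilon_n^{1/2}).\tag{12}$$

**Step 2: the bias.** We claim that $n^{-1}\sum_i\|\beta_i\|_1$ is negligible in case (i), and that $n^{-1}\sum_i\|\beta_i\|_2$ is negligible in case (ii).

In case (i), replace $h_s(U_s)$ by $h_s(N_s)$ in (4). By (11) this costs $O(n^{-2H}+\varepsilon_n)$ in $L^1$. The variable $h_s(N_s)$ is even and has conditional mean $\Phi_u(c_{(0)})$. By (L), replacing it by that mean costs $O(n^{-2H})$. What remains is the first-order Taylor expansion of $\mathbb E_i\bar\theta_i^u$ at $c_{(0)}$, whose remainder is also $O(n^{-2H})$ in $L^1$.

In case (ii), $K^2\varepsilon_n=o(n^{-1/2})$. In (3), replace $\nabla f(U_s)$ by $\nabla f^0(N_s)$. By (11) and the Gaussian tail bound, the difference tends to $0$ in $L^2$, uniformly in $i$ and $s$. Since $\mathbb E_i\nabla f^0(N_s)=0$, we may then replace $b'_t$ by $b'_t-b'_{t-1/n}$, with $b'=0$ at negative times. The claim follows because continuity of translations gives $\int_0^1\|b'_t-b'_{t-1/n}\|_2\,dt\to0$.

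**Step 3: the Taylor error.** For a non-initial block and $t$ in its time span, Burkholder's inequality gives
$$\mathbb E|P_B-\theta_t|^3\le C\Big(k^{-3/2}+(k/n)^{3H}+\max_i\|\beta_i\|_3^3\Big).\tag{13}$$
This is negligible by (3), (5) and the choice of $k$. The initial blocks contribute $O(kK^4/n)$ to every sum below, so we may ignore them.

Let $T_n^*$ be $\widetilde T_n$ with each displayed $Z_i$ replaced by $\bar\theta_i$, keeping $P_B$ unchanged. Let $\bar\theta_B$ be the average of the $\bar\theta_i$ over $B$. For a symmetric bilinear form and vectors $x_i$, $i\in B$, with mean $\bar x$,
$$\frac1{|B|-1}\sum_{i<j}[x_i,x_j]=\frac{|B|}2[\bar x,\bar x]-\frac1{2(|B|-1)}\sum_i[x_i-\bar x,x_i-\bar x].$$
So block $B$ contributes to $T_n^*$ the amount
$$\frac{|B|}n\Big(G(\bar\theta_B)+O(|\bar\theta_B-P_B|^3)+O_{L^1}\big((\ell/n)^{2H}\big)\Big).$$
Its contribution to $I$ is $\frac{|B|}n\big(G(\bar\theta_B)+O_{L^1}((\ell/n)^{2H})\big)$. Hence $T_n^*-I$ is negligible.

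We are left with
$$\widetilde T_n-T_n^*=\frac1n\sum_B\sum_{i\in B}G'(P_B)\xi_i+\sum_BQ_B,$$
where
$$Q_B=\frac1{n(|B|-1)}\sum_{i<j}\Big(G''(P_B)[Z_i-P_B,\xi_j]+G''(P_B)[\xi_i,\bar\theta_j-P_B]\Big).$$

**Step 4: the quadratic part.** Condition on the $\sigma$-field at the start of $B$. In the first term of $Q_B$ we may then replace $\xi_j$ by $\beta_j$. In the second, write
$$\bar\theta_j-P_B=(\theta_{t_{i-1}}-P_B)+(\bar\theta_j-\theta_{t_{i-1}}).$$
Against the first summand we may replace $\xi_i$ by $\beta_i$. The terms containing $\beta$ have negligible sum by Step 2, using boundedness in case (i) and Cauchy–Schwarz in case (ii).

The remaining term measures feedback, and it satisfies
$$\big\|\mathbb E_i[\xi_i\otimes(\bar\theta_j-\theta_{t_{i-1}})]\big\|_1\le CK^2\big((\ell/n)^{2H}+\varepsilon_n\big).$$
To see this, replace $\xi_i$ by $\zeta_i$ using (12), linearize $\Phi$ at $c_{t_{i-1}}$, and apply (L) to the components of $\zeta_i$. The linearization is exact in case (ii). In case (i) it costs $O((\ell/n)^{2H})$, because $\zeta_i$ is bounded. So the conditional means of the $Q_B$ have negligible sum.

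The centred $Q_B$ are martingale differences, so the variance of their sum is at most $\sum_B\|Q_B\|_2^2$. In case (i), $|Q_B|\le C/n$, and this variance is $O(1/n)$.

In case (ii), use (12), (13), the bound $|\xi_i|\le CK^2$ and the bounded conditional moments of $\zeta_j$. They show that each summand of $Q_B$ differs from $G''(P_B)[\zeta_i,\zeta_j]$ by $O(n^{-\eta})$ in $L^2$, for some $\eta>0$. Martingale orthogonality gives $\|\sum_{i<j}G''(P_B)[\zeta_i,\zeta_j]\|_2\le C\ell$. Thus $\|Q_B\|_2\le C/n$, and the variance is $O(1/(n\ell))=o(1/n)$.

In both cases $\sum_BQ_B$ is negligible.

**Step 5: the linear part.** By Step 2, the linear part equals $n^{-1}\sum_B\sum_{i\in B} G'(P_B)(\xi_i-\beta_i)$ up to a negligible error. This sum is $O(n^{-1/2})$ in $L^2$, which proves (i).

In case (ii), (12), (13) and martingale orthogonality give
$$\sqrt n\,(\widetilde T_n-I)=\sum_in^{-1/2}g'(c_{t_{i-1}})[\zeta_i]+o_{\mathbb P}(1).$$
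The summands are martingale differences with the following properties.

- Their conditional fourth moments are $O(n^{-2})$.
- Their conditional variances, summed up to time $t$, converge in $L^1$ to $2\int_0^t\operatorname{tr}[(\nabla g(c_s)c_s)^2]ds$.
- Their conditional covariances with the increments of $W$ vanish, by parity.
- Their conditional covariances with the increments of any bounded martingale orthogonal to $W$ vanish, because $\zeta_i$ is a stochastic integral against $W$.

These are the hypotheses of Jacod's stable limit theorem [17, Theorem IX.7.28], which gives (ii). ∎

## 6. Proof of Theorem 3

Here $d=1$. Fix $\eta\in(0,1)$; constants may depend on it. Put
$$\Theta_n=A\big((2-r)A\log n\big)^{1-r/2}\varepsilon_n .$$
We must show that the minimax risk is asymptotic to $\Theta_n/2$. Note that $n^{-1/2}\le\varepsilon_n=o(\Theta_n)$.

### 6.1 Upper bound

Estimates (1) and (2) use no regularity of $c$. Take statistic (T), with $\chi$ supported in $\{y^2\le1+\eta\}$ and now with
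$$K=1+\sqrt{(2-r)A\log n}.$$
Thresholds of this form appear in [11] for stable jumps.

We have $\mathbb P_i(|U^c_s|>K-1)\le2e^{-(K-1)^2/2A}=2\varepsilon_n$. So again $\mathbb P_i(|U_s|>K)\le C\varepsilon_n$, and $|U_s|\wedge K$ has bounded conditional moments.

Write $f(y)=K^2h(y/K)$ with $h(z)=z^2\chi(z)$. Then $0\le h(z)\le(1+\eta)|z|^r$. Put
$$\Delta(v,z)=h(v+z)-h(v)-zh'(v).$$
We have $|\Delta|+|\partial_v\Delta|\le C(z^2\wedge|z|)\le C|z|^r$ and $\Delta(0,z)=h(z)$. Hence
$$|\Delta(v,z)-h(z)|\le C(|v|\wedge1)|z|^r .$$
Insert this into Itô's formula with $v=U_s/K$ and $z=\sqrt n\,x/K$. We obtain
$$\beta_i=\frac{K^2}n\,\mathbb E_i\int_0^1\!\!\int_{|x|\le1}h\Big(\frac{\sqrt n\,x}K\Big)F_{(s)}(dx)\,ds+O\Big(K^{1-r}\varepsilon_n+\varepsilon_n+n^{-1/2}+\frac{K^2}n\Big).$$
The main term lies in $[0,(1+\eta)AK^{2-r}\varepsilon_n]$, and the error is $o(\Theta_n)$. Also $\|n^{-1}\sum_i(\xi_i-\beta_i)\|_2=O(n^{-1/2})$. Therefore the estimator
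$$T_n=\frac1n\sum_iZ_i-\frac{\Theta_n}2$$
has risk at most $(\frac12+\eta+o(1))\Theta_n$, uniformly over $\mathcal S^r_A$.

### 6.2 Lower bound

We use Bass's embedding [2] in the following form.

**Lemma 5.** *Let $p$ be an even probability density with $|p/\phi_{\sigma^2}-1|\le\alpha<1$. Then $p$ is the law at time $1$ of a continuous martingale that starts at $0$ and has volatility at most $\sigma(1+\alpha)/(1-\alpha)$.*

*Proof.* We may take $\sigma=1$. Let $\mathsf N$ and $\mathsf P$ be the distribution functions of $\phi_1$ and $p$, and put $S=\mathsf P^{-1}\circ\mathsf N$. The function $\iota=\phi_1\circ\mathsf N^{-1}$ is concave, vanishes at $0$, and increases on $[0,1/2]$.

For $z\le0$ and $x=S(z)\le0$, we have $\mathsf P(x)\le(1+\alpha)\mathsf N(x)$. Hence
$$\phi_1(z)=\iota(\mathsf P(x))\le(1+\alpha)\,\iota\Big(\frac{\mathsf P(x)}{1+\alpha}\Big)\le(1+\alpha)\phi_1(x).$$
Thus $S'(z)=\phi_1(z)/p(x)\le(1+\alpha)/(1-\alpha)$ almost everywhere. By symmetry the same holds for $z\ge0$. The martingale $\mathbb E[S(W_1)\mid\mathcal F_s]$ starts at $0$, ends with law $p$, and has volatility $\mathbb E[S'(W_1)\mid\mathcal F_s]$. ∎

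Now put
$$\sigma^2=(1-\eta)A,\qquad K^2=(1-\eta)\sigma^2(2-r)\log n,\qquad\lambda=AK^{-r}\varepsilon_n .$$
Let $\mu$ be the uniform density on $\{K-1\le|y|\le K\}$, and put $z_n=(1-\eta)(1-e^{-\lambda})$. In both models below the cells are independent.

**The model $X^0$.** With probability $\eta$, let $U$ be a Brownian motion with variance $\sigma^2$. Otherwise let $U$ be a compound Poisson process with rate $\lambda$ and jump density $\mu$, stopped at its first jump.

In both cases $b=0$. In the second case $c=0$ and $\int|x|^rF(dx)\le\lambda K^r/\varepsilon_n=A$. So $X^0\in\mathcal S_A^r$. The law of $Y_i$ is
$$(1-\eta-z_n)\delta_0+(\eta+z_n)\,p,\qquad p=\frac{\eta\,\phi_{\sigma^2}+z_n\mu}{\eta+z_n}.$$

**The model $X^1$.** We have
$$\sup|p/\phi_{\sigma^2}-1|\le C\lambda e^{K^2/2\sigma^2}\le C\varepsilon_n^{\eta}\to0.$$
For large $n$, Lemma 5 therefore gives a continuous martingale with terminal density $p$ and $c\le A$. Let $U$ follow this martingale with probability $\eta+z_n$, and stay at $0$ otherwise. Then $X^1\in\mathcal S^r_A$, and its observations have the same law as those of $X^0$.

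Since $X^1$ is a continuous martingale, $\mathbb EC_1(X^1)=\mathbb EY_1^2$. Also $\mathbb EC_1(X^0)=\eta\sigma^2$. The difference is
$$z_n\int y^2\mu(y)\,dy\ \sim\ (1-\eta)\lambda K^2=(1-\eta)^{3-r}\,\Theta_n .$$
An estimator with finite risk has the same mean in both models. Its risk in one of them is therefore at least half this difference. Letting $\eta\downarrow0$ in both bounds gives the asymptotic formula.

Finally, $\operatorname{Var}C_1\le A^2/n=o(\Theta_n^2)$ in both models. The argument leading to (8) then gives the lower bound in probability. ∎
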